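# Exact Weihrauch degrees for the additive Ramsey theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauly, Pradic and Soldà determined the Weihrauch degrees of the additive Ramsey theorem and related principles when the number of colours is unbounded. We determine the exact degrees for every fixed number of colours, answering both of their questions. Over ℚ we also classify the problem for each finite semigroup. The degree of finding a densely homogeneous interval is determined by an ordinal computed from Green's relations, and the degrees that occur form a chain of order type $\omega^\omega$.

## 1. Problems and results

We write $\le$ and $\equiv$ for Weihrauch reducibility and equivalence, and $f^0$ for the identity. Three benchmarks take as input a $\Pi^0_1$ set $W\subseteq\mathbb N$, given by an enumeration of its complement.

- $\mathsf L=\mathsf{LPO}'$ decides whether $W\neq\emptyset$.
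- $\mathsf T=\mathsf{TC}_{\mathbb N}$ returns a number, which must lie in $W$ if $W\ne\emptyset$.
- $\mathsf{sT}$ does both. It is the strong total continuation of $\mathsf C_{\mathbb N}$, in the terminology of [MV].

Thus $\mathsf{sT}$ decides a $\Sigma^0_2$ statement and supplies a witness if there is one. Clearly $\mathsf{sT}\le \mathsf L\times\mathsf T\le\mathsf{sT}^2$.

The problems of [PPS] are as follows. Intervals are open and have rational endpoints. A colouring of increasing pairs by a finite semigroup $S$ is *additive* if $c(x,z)=c(x,y)c(y,z)$ for $x<y<z$.

- $\mathsf{Shuffle}_n$: given $\tau:\mathbb Q\to n$, return a *$\tau$-shuffle* $I$, that is, an interval in which every colour that occurs is dense, together with $\tau(I)$.
- $(\eta)_n$: given $\tau:\mathbb Q\to n$, return an interval and a colour dense in it.
- $\mathsf{ART}_{\mathbb Q,S}$: given an additive colouring, return a *densely homogeneous* interval, that is, one with a finite partition into dense homogeneous sets, together with the set of colours of the parts.
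- $\mathsf{ORT}_{\mathbb Q,n}$: given a colouring of pairs by a poset of size at most $n$, monotone under inclusion of intervals, return a homogeneous interval.
- $\mathsf{ART}_{\mathbb N,S}$ and $\mathsf{ORT}_{\mathbb N,n}$: return an infinite homogeneous set for an additive colouring, respectively a *right-ordered* colouring (one with $c(x,y)$ nondecreasing in $y$).

A subscript $n$ in place of $S$ means that a semigroup of size at most $n$ is part of the input. The prefix $\mathsf c$ asks only for the colours. The prefix $\mathsf i$ asks only for the interval or, over ℕ, for an upper bound on two elements of some infinite homogeneous set. We add $\mathsf{pART}_{\mathbb Q,S}$, which returns the interval and the partition itself.

### Previous results

The main theorems of [PPS] identify the disjoint unions over all $n$ of these problems with $\mathsf T^*\times\mathsf L^*$, $\mathsf T^*$, $\mathsf L^*$, $\mathsf{LPO}^*$ or the pigeonhole principle $\mathsf{RT}^1_+$. For fixed $n$, that paper finds two exact degrees: $\mathsf{iShuffle}_n\equiv\mathsf T^{n-1}$ and $\mathsf c(\eta)_n\equiv\mathsf{RT}^1_n$. Its other bounds leave large gaps:

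$$\mathsf{Shuffle}_n\le(\mathsf L\times\mathsf T)^{2^n-1},\qquad \mathsf L^{n-1}\le\mathsf{cShuffle}_n\le\mathsf L^{2^n-2},\qquad \mathsf T^{n-1}\le\mathsf i(\eta)_{2^n},$$

$$\mathsf{ART}_{\mathbb Q,n}\le(\mathsf L\times\mathsf T)^{2^{n^2}-1}\times\mathsf{LPO}^*,\qquad \mathsf{iART}_{\mathbb Q,n}\le\mathsf T^{n^2-1}\times\mathsf{LPO}^*.$$

It also shows $\mathsf L^n\not\le\mathsf{cShuffle}_n$. It asks how $\mathsf{cShuffle}_n$ compares with powers of $\mathsf L$, and how $(\eta)_n$ and $\mathsf i(\eta)_n$ compare with powers of $\mathsf T$.

Later work [G, DSV, P] places the indivisibility of ℚ for $n\ge2$ colours strictly between $\mathsf{RT}^1_n$ and $\mathsf T^{n-1}$. Carlucci and Celli [CC] characterise the unbounded problem $\mathsf{ORT}_{\mathbb N}$ using a well-ordering principle. To my knowledge, the bounds above have not been improved and both questions have remained open.

### Model problems

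For a sequence $x$ over a finite alphabet, $\operatorname{Inf}(x)$ is the set of letters occurring infinitely often. A *bound* for $x$ is a number $b$ such that $x(t)\in\operatorname{Inf}(x)$ for all $t\ge b$. On $x\in n^{\mathbb N}$, the problems $\mathsf{Inf}_n$ and $\mathsf{Limsup}_n$ return $\operatorname{Inf}(x)$ and $\limsup x$.

A *weighted poset* is a nonempty finite poset $P$ with disjoint nonempty finite alphabets $A_p$, $p\in P$. The *weight* of $p$ is $\nu(p)=|A_p|$, and letters of $A_p$ have *phase* $p$. A sequence is *legal* if its phases are nondecreasing. On a legal $x$, the problem $\mathsf E_P$ returns a bound, and $\mathsf F_P$ returns a bound and $\operatorname{Inf}(x)$. We write $\mathsf E_n,\mathsf F_n$ when $P$ is one point of weight $n$.

Using ordinal addition, put
$$\rho(P)=\max\{\omega^{\nu(p_1)-1}+\dots+\omega^{\nu(p_k)-1}:p_1>\dots>p_k\}.$$
Proposition 7 shows that $\mathsf E_P\le\mathsf E_Q$ iff $\rho(P)\le\rho(Q)$. We write $\mathsf E(\alpha)$ for the degree of $\mathsf E_P$ when $\rho(P)=\alpha$. In particular, $\mathsf E(\omega^k)\equiv\mathsf T^k$.

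For a finite semigroup $S$, let $P(S)$ be the poset of its regular $\mathcal J$-classes, where $A_J$ consists of the elements of $J$ that lie in a subgroup of $S$. Put $\rho(S)=\rho(P(S))$.

### New results

**Theorem 1 (each number of colours).** For every $n\ge1$:

1. $\mathsf{Shuffle}_n\equiv\mathsf{ART}_{\mathbb Q,n}\equiv\mathsf{ART}_{\mathbb N,n}\equiv\mathsf{ORT}_{\mathbb N,n}\equiv\mathsf{sT}^{n-1}$.
2. $\mathsf{iART}_{\mathbb Q,n}\equiv(\eta)_n\equiv\mathsf i(\eta)_n\equiv\mathsf T^{n-1}$.
3. $\mathsf{cShuffle}_n\equiv\mathsf{cART}_{\mathbb Q,n}\equiv\mathsf{Inf}_n$.
4. $\mathsf{cART}_{\mathbb N,n}\equiv\mathsf{cORT}_{\mathbb N,n}\equiv\mathsf{Limsup}_n$.
5. $\mathsf{iART}_{\mathbb N,n}\equiv\mathsf{iORT}_{\mathbb N,n}\equiv\mathsf E(\omega^{n-1}+\dots+\omega+1)$.
6. $\mathsf{ORT}_{\mathbb Q,n}\equiv\mathsf{LPO}^{n-1}$.

**Theorem 2 (optimal exponents).** For $n\ge2$:

1. $\mathsf{sT}^{n-1}\le\mathsf L^k\times\mathsf T^l$ iff $k,l\ge n-1$. Conversely, $\mathsf L^k\times\mathsf T^l\le\mathsf{sT}^{n-1}$ iff $k+l\le n-1$.
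2. $\mathsf{Inf}_n\le\mathsf L^k$ iff $k\ge n$. Conversely, $\mathsf L^k\le\mathsf{Inf}_n$ iff $k<n$.
3. $\mathsf{Limsup}_n\le\mathsf L^k$ iff $k\ge n-1$. Conversely, $\mathsf L^k\le\mathsf{Limsup}_n$ iff $2^k\le n$.

The reductions are uniform in $n$, so they imply the corresponding equivalences of [PPS]. Theorems 1(2), 1(3) and 2(2) answer the two questions. The results also separate problems that coincide in [PPS]. For example, for $n\ge2$,
$$\mathsf T^{n-1}\equiv\mathsf{iART}_{\mathbb Q,n}<\mathsf{iART}_{\mathbb N,n}<\mathsf T^n,\qquad \mathsf{cART}_{\mathbb N,n}<\mathsf{cART}_{\mathbb Q,n}.$$

**Theorem 3 (each semigroup).** Let $S$ be a finite semigroup. Let $N$ be the largest weight in $P(S)$, let $d$ be the largest size of a chain of classes of weight $N$, and let $h$ be the largest size of any chain in $P(S)$.

1. $\mathsf{iART}_{\mathbb Q,S}\equiv\mathsf E(\rho(S))$. Hence $\mathsf{iART}_{\mathbb Q,S}\le\mathsf{iART}_{\mathbb Q,S'}$ iff $\rho(S)\le\rho(S')$. Every ordinal $0<\alpha<\omega^\omega$ is $\rho(S)$ for some commutative $S$.
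2. $\mathsf{pART}_{\mathbb Q,S}\equiv\mathsf{sT}^{N-1}\times\mathsf{LPO}^{d-1}$. If all subgroups of $S$ are trivial, this is also the degree of $\mathsf{ART}_{\mathbb Q,S}$.
3. Each of $\mathsf{iART}_{\mathbb Q,S}$, $\mathsf{ART}_{\mathbb Q,S}$ and $\mathsf{pART}_{\mathbb Q,S}$ reduces to $\mathsf{sT}^k\times\mathsf{LPO}^l$ iff $(N-1,d-1)\le(k,l)$ lexicographically.
4. $\mathsf{sT}^{h-1}\le\mathsf{ART}_{\mathbb N,S}\le\mathsf{sT}^{h-1}\times\mathsf{RT}^1_r$, where $r=\prod_J\nu(J)$.

For an individual semigroup over ℕ, part 4 determines the degree only up to the pigeonhole factor.

**Sources of ideas.** The ordinal $\rho$ is modelled on Wagner's hierarchy of $\omega$-regular sets [W]. Labelling points by group elements of a $\mathcal J$-class comes from proofs of the factorisation forest theorem [C]. The number $h$ is Jecker's regular $\mathcal D$-length [J]. Section 5.1 uses latest appearance records [GH], and the first argument of Section 5.2 follows [KMPS].

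## 2. The model problems

Let $\mathsf G_{k,l}$ take a sequence $y$ over $\{*\}\sqcup X\sqcup Y$, where $|X|=k$ and $|Y|=l$. It returns $\operatorname{Inf}(y)\cap X$ and a position from which no letter of $Y\setminus\operatorname{Inf}(y)$ occurs. The first equivalence below comes from [DHHPPY].

**Lemma 4.** We have $\mathsf E_n\equiv\mathsf T^{n-1}$, $\mathsf F_n\equiv\mathsf{sT}^{n-1}$, $\mathsf G_{k,l}\equiv\mathsf L^k\times\mathsf T^l$ and $\mathsf L^{n-1}\le\mathsf{Inf}_n\le\mathsf L^n$. Moreover, a function $v$ with values in $n$ reduces to $\mathsf{Limsup}_n$ if each condition $v\ge j$ is $\Pi^0_2$.

*Proof.* Given finitely many $\Pi^0_1$ sets, assign a letter to each. Write $*$ at every stage, and write a set's letter whenever the least number not yet excluded from it changes. The set is nonempty iff its letter occurs finitely often. In that case any position after the last occurrence yields its least element. This gives the lower bounds.

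For the upper bounds on $\mathsf G_{k,l}$ and $\mathsf{Inf}_n$, use for each letter the $\Pi^0_1$ set of positions from which it does not occur.

For $\mathsf E_n$ and $\mathsf F_n$, use the sets
$$W_j=\{(b,C):|C|=j\text{ and }x(t)\in C\text{ for all }t\ge b\},\qquad 1\le j<n.$$
If all are empty, every letter recurs and every number is a bound. Otherwise each element of the first nonempty $W_j$ consists of a bound and $\operatorname{Inf}(x)$. For $\mathsf E_n$ it suffices to take the largest $b$ returned.

For the last assertion, produce a sequence in which $j$ occurs infinitely often iff $v\ge j$. ∎

### 2.1 A tool for separations

Suppose that $f\le g$, where $f$ and $g$ are among the sequence problems above. Let $H$ map instances of $f$ to instances of $g$, and let $K(x,r)$ be the solution of $x$ computed from a solution $r$ of $H(x)$. We use only the continuity of $H$ and $K$.

A *cone over $B$* is a set $U=uB^{\mathbb N}\subseteq\operatorname{dom}f$, where $u$ is a finite word and $B$ is a nonempty set of letters. Prefixes of points of $U$ are always taken to extend $u$. The cone is *settled*, with *image* $C$ and *threshold* $m$, if:

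- $H(x)(t)\in C$ for all $x\in U$ and $t\ge m$;
- the points with $\operatorname{Inf}(x)=B$ and $\operatorname{Inf}(H(x))=C$, called *generic*, are dense in $U$.

If $U'\subseteq U$ are settled cones, their images satisfy $C'\subseteq C$.

**Lemma 5.** Every cone $uB^{\mathbb N}$ contains a settled cone $u'B^{\mathbb N}$ with $u'\in uB^*$.

*Proof.* Choose $u',m,C$ satisfying the first condition with $|C|$ least. By minimality, for each $a\in C$ and each $t$, the points $x$ for which $H(x)$ has an $a$ beyond position $t$ form a dense open subset of $u'B^{\mathbb N}$. The same is true of the points having a given letter of $B$ beyond $t$. Apply the Baire category theorem. ∎

**Lemma 6.** Let $f$ be $\mathsf E_P$, $\mathsf G_{k,l}$ or $\mathsf{Limsup}_n$, and let $g$ be $\mathsf E_Q$ or $\mathsf F_Q$. If a settled cone over $B$ has image $C$, then $|B|\le|C|$.

*Proof.* We may assume $g=\mathsf F_Q$. Induct on $|B|$; the case $|B|=1$ is trivial. Take a generic $x$ and a prefix $v$ determining $r=K(x,(m,C))$. Choose $a\in B$ as follows: any letter for $\mathsf E_P$, any letter other than $*$ for $\mathsf G_{k,l}$, and $\max B$ for $\mathsf{Limsup}_n$.

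For large $t$, the answer $r$ is wrong throughout $va^t(B\setminus\{a\})^{\mathbb N}$. Pass to a settled subcone, with image $C'\subseteq C$. If $C'=C$, then $(m,C)$ solves $H(x')$ for generic $x'$ in this subcone, and $K$ returns the wrong answer $r$. So $|B|-1\le|C'|<|C|$. ∎

### 2.2 The ordinal classification

**Proposition 7.** $\mathsf E_P\le\mathsf E_Q$ iff $\rho(P)\le\rho(Q)$.

*Proof.* Define recursively
$$\sigma(p)=\max\{\rho(p'):p'>p\},\qquad \rho(p)=\sigma(p)+\omega^{\nu(p)-1},$$
with $\max\emptyset=0$. Then $\rho(P)=\max_p\rho(p)$, and $p<p'$ implies $\rho(p)>\rho(p')$.

*Sufficiency.* Write $\rho(Q)=\omega^{e_1}+\dots+\omega^{e_k}$ with $e_1\ge\dots\ge e_k$. Let $\alpha_j$ be the partial sums, with $\alpha_0=0$. Deleting the absorbed terms from a maximising chain gives $q_1>\dots>q_k$ with $\nu(q_j)=e_j+1$.

Put $\hat p=q_j$ when $\alpha_{j-1}<\rho(p)\le\alpha_j$. This map from $P$ to $Q$ is monotone. We have $\rho(p)=\alpha_{j-1}+\beta$ with $0<\beta\le\omega^{e_j}$, and the last exponent of $\rho(p)$ is $\nu(p)-1$. Hence $\nu(p)\le\nu(\hat p)$, strictly unless $\rho(p)=\alpha_j$.

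Fix injections $A_p\to A_{\hat p}$ and translate a legal $x$ letter by letter, with one modification. Suppose the phase changes from $p$ to $p'$ and $\hat p=\hat p'=q_j$. Then $\rho(p')<\alpha_j$, so the injection for $p'$ misses a letter of $A_{q_j}$. Insert that letter before continuing.

The output is legal. If $x$ changes phase at all, the letter written just before the translation of its final phase never recurs. So any bound $b$ for the output lies in that final part. Since insertions only delay letters, $b$ is also a bound for $x$.

*Necessity.* Fix a reduction. By Lemma 5 it suffices to prove the following claim.

> If a settled cone over $A_p$ has image $C\subseteq A_q$, then $\rho(p)\le\rho(q)$, strictly if $C\ne A_q$.

Assume the claim for all phases above $p$, and let $p'>p$. Take a generic point $x$, and put $b=K(x,m)$, where $m$ is the threshold. Choose a prefix $v$ of $x$ that is longer than $b$ and determines both $b$ and $H(x)(m)$. Then $b$ is not a bound for any point of $vA_{p'}^{\mathbb N}$.

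Take a settled subcone of $vA_{p'}^{\mathbb N}$, with image $C'\subseteq A_{q'}$ and generic point $x'$. Since $H(x')(m)\in A_q$, we have $q'\ge q$. If $C'=A_q$, then $m$ is a bound for $H(x')$ and $K$ returns $b$, which is wrong. So either $q'>q$, or $q'=q$ and $C'\ne A_q$. In both cases the induction hypothesis gives $\rho(p')<\rho(q)$.

Thus $\sigma(p)<\rho(q)$, which also holds when $p$ is maximal. The last term of $\rho(q)$ is $\omega^{\nu(q)-1}$, so
$$\sigma(p)+\omega^{\nu(q)-1}\le\rho(q).$$
By Lemma 6, $\nu(p)\le|C|\le\nu(q)$. The claim follows. ∎

Define $N_P$ and $d_P$ for a weighted poset as in Theorem 3.

**Proposition 8.** We have $\mathsf F_P\equiv\mathsf{sT}^{N_P-1}\times\mathsf{LPO}^{d_P-1}$. Each of $\mathsf E_P\le\mathsf F_Q$ and $\mathsf F_P\le\mathsf F_Q$ holds iff $(N_P,d_P)\le(N_Q,d_Q)$ lexicographically.

*Proof.* Write $N=N_P$ and $d=d_P$, and fix a chain $p_0<\dots<p_{d-1}$ of phases of weight $N$.

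To reduce $\mathsf F_N\times\mathsf{LPO}^{d-1}$ to $\mathsf F_P$, copy $x(t)$ into $A_{p_i}$, where $i$ is the number of $\mathsf{LPO}$-instances that have shown a 1 by time $t$. A bound lies in the final phase, so it also decides all these instances.

Conversely, translate a legal $x$ by injections $A_p\to N$, inserting all $N$ letters at each phase change. Ask $\mathsf{LPO}$ whether $x$ visits at least $i$ phases of weight $N$, for $2\le i\le d$. Let $(b,C)$ be the answer of $\mathsf F_N$.

- If $|C|<N$, then $b$ is beyond the start of the last inserted block. So $x(b)$ has the final phase, $b$ is a bound for $x$, and we can decode $\operatorname{Inf}(x)$ from $C$.
- If $|C|=N$, the final phase has weight $N$ and all its letters recur. We know how many phases of weight $N$ are visited, so we wait for the last one and return its starting position and alphabet.

With $N+1$ letters the second case cannot arise, so $\mathsf F_P\le\mathsf F_{N+1}$. This proves the equivalence and the sufficiency of the lexicographic condition.

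Now let $\mathsf E_P\le\mathsf F_Q$. Lemma 6 gives $N\le N_Q$. Suppose equality holds. Then any settled cone over $A_{p_i}$ has image $A_{q_i}$ for some $q_i$ of weight $N$. Repeat the prefix construction of Proposition 7, using the answer $(m,A_{q_i})$ in place of $m$. It yields a settled cone over $A_{p_{i+1}}$ with $q_{i+1}\ge q_i$ and $A_{q_{i+1}}\ne A_{q_i}$. So we obtain $q_0<\dots<q_{d-1}$, and $d\le d_Q$. ∎

### 2.3 Proof of Theorem 2

**Part 1.** The positive reductions are immediate. If $\mathsf G_{k,l}\le\mathsf F_n$, Lemma 6 applied to the full alphabet gives $k+l+1\le n$.

Suppose $\mathsf F_n\le\mathsf G_{k,l}$. Let $U$ be a settled cone over $B$, with image $C$ and threshold $m$. We show by induction that $|C\cap X|$ and $|C\cap Y|$ are at least $|B|-1$. Taking $|B|=n$ then finishes the proof. Let $|B|\ge2$, fix $a\in B$, and put $B'=B\setminus\{a\}$.

First, *every settled $U'\subseteq U$ over $B'$ has $C'\cap X\subsetneq C\cap X$.* Otherwise, for a common threshold $m'$, the answer $(C\cap X,m')$ is valid at generic points of both cones. On this answer, $K$ outputs the set $B'$ after reading some prefix of a generic point of $U'$. That prefix extends to a generic point of $U$, where $B'$ is wrong.

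Second, *some settled $U'\subseteq U$ over $B'$ has $C'\cap Y\subsetneq C\cap Y$.* Otherwise $(C'\cap X,m)$ is valid at the generic points of every such $U'$, with $m$ fixed. Construct such cones $U_0,U_1,\dots$, with images $C_i$, as follows. Take a prefix $v_i$ of a generic point of $U_i$ on which $K(\cdot,(C_i\cap X,m))$ outputs a bound $b_i\le|v_i|$. Let $U_{i+1}$ be a settled subcone of $v_ia(B')^{\mathbb N}$. There are $i<j$ with $C_i\cap X=C_j\cap X$. Then $K$ returns $b_i$ at a generic point of $U_j$. But that point has the non-recurring letter $a$ at position $|v_i|\ge b_i$, a contradiction.

These two statements complete the induction.

**Parts 2 and 3.** We use a counting argument, as in [PPS]. Suppose a function $f$ takes each of $s$ values on a dense set, $g$ has $s'$ possible answers, and $f\le g$. Then $s\le s'$. Indeed, extend a prefix once for each answer $r$, so that $K(\cdot,r)$ takes at most one value above it.

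The problems $\mathsf L^k$, $\mathsf{Inf}_n$ and $\mathsf{Limsup}_n$ have $2^k$, $2^n-1$ and $n$ values, each taken densely. With Lemma 4 this proves part 2. It also shows that $\mathsf L^k\le\mathsf{Limsup}_n$ requires $2^k\le n$. For the converse, given $W_0,\dots,W_{k-1}$, put $v=\sum_{W_i=\emptyset}2^i$. Each condition $v\ge j$ is a positive Boolean combination of $\Pi^0_2$ conditions, so Lemma 4 applies.

Finally, $\mathsf{Limsup}_n\le\mathsf L^{n-1}$ by asking which nonzero letters recur. Since $\mathsf L^k\le\mathsf F_{k+1}$, Lemma 6 shows that this is optimal. ∎

## 3. Semigroup preliminaries

Let $S^1$ be $S$ with an identity adjoined, and write $s\le_{\mathcal J}t$ if $s\in S^1tS^1$. A $\mathcal J$-class is *regular* if it contains an idempotent. We use three standard facts about finite semigroups [RS, Appendix A].

- **(S1)** If $s,t,st$ lie in one $\mathcal J$-class, that class is regular. There is a least $\mathcal J$-class, and it is regular.
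- **(S2)** A regular class $J$ has Rees coordinates $\Gamma\times G\times\Lambda$, where $G$ is a group, with a matrix $(\pi_{\lambda i})$ over $G\cup\{0\}$. The product $(i,g,\lambda)(j,g',\mu)$ lies in $J$ iff $\pi_{\lambda j}\ne0$, and then equals $(i,g\pi_{\lambda j}g',\mu)$.
- **(S3)** If $s$ and $st$ both lie in $J$, they have the same first coordinate.

Thus $A_J=\{(i,g,\lambda):\pi_{\lambda i}\ne0\}$. For $a=(i,g,\lambda)$ and $a'=(i',g',\lambda')$ in $A_J$, put
$$[a,a']=(i,\ \pi_{\lambda i}^{-1}g^{-1}g',\ \lambda')\in J.$$
Direct calculation gives
$$[a,a'][a',a'']=[a,a''].\tag{1}$$
In particular $[a,a]$ is idempotent. Also,
$$[a,b]=[a,b']\ \text{ and }\ [b,a']=[b',a']\quad\Longrightarrow\quad b=b',\tag{2}$$
because the first equation fixes the last two coordinates of $b$ and the second fixes the first.

If $s=(i_0,g,\lambda)$, $t=(i,g_0,\mu)$ and $st$ all lie in $J$, define $\langle s,t\rangle=(i,g,\lambda)\in A_J$.

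**Lemma 9.** Let $c$ be additive on a linear order. Fix a regular class $J$ and a point $u$. For $z>u$ put
$$\tau_{J,u}(z)=\langle c(u,z),c(z,v)\rangle$$
if there is $v>z$ with $c(u,z),c(z,v),c(u,v)\in J$. This does not depend on $v$. If $z<z'$ are in the domain of $\tau_{J,u}$ and $c(z,z')\in J$, then $c(z,z')=[\tau_{J,u}(z),\tau_{J,u}(z')]$.

*Proof.* By (S3), all colours $c(z,w)$ that lie in $J$ have the same first coordinate $i$. This gives independence of $v$. Write $\tau_{J,u}(z)=(i,g,\lambda)$, $\tau_{J,u}(z')=(i',g',\lambda')$ and $c(z,z')=(i,g'',\mu)$. The equation $c(u,z')=c(u,z)c(z,z')$ gives $g'=g\pi_{\lambda i}g''$ and $\lambda'=\mu$, as required. ∎

**Lemma 10.** Let $c$ be additive on ℚ.

(a) All colours on a densely homogeneous interval are $\mathcal J$-equivalent.

(b) Suppose $\tau:I\to A_J$ and $c(z,z')=[\tau(z),\tau(z')]$ on $I$. A dense subset of $I$ is homogeneous iff $\tau$ is constant on it. Hence $I$ is densely homogeneous iff it is a $\tau$-shuffle.

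*Proof.* (a) Fix one part $D$. Every pair in the interval encloses a pair from $D$ and is enclosed by a pair from $D$. So its colour is $\mathcal J$-equivalent to the colour of $D$.

(b) If $D$ is dense and homogeneous and $z,z'\in D$, choose points of $D$ below and above both, and apply (2). The converse is clear. ∎

## 4. The rationals

**Lemma 11.** From a nonempty finite set $C$, an interval $I$ and a colouring $\tau$ of $I$, one can compute $x\in C^{\mathbb N}$ and intervals $I_t\subseteq I$ with the following property. If $\tau(I)\subseteq C$, then for every bound $b$ of $x$, the interval $I_b$ is a $\tau$-shuffle and $\tau(I_b)=\operatorname{Inf}(x)$.

*Proof.* Recurse on $|C|$. If $C=\{a\}$, output $(a,I)$ forever. Otherwise run one round for each pair $(a,I')$ with $a\in C$ and $I'\subseteq I$. In this round, output $(a,I)$, and then copy the output of the algorithm for $C\setminus\{a\}$ and $I'$ until a point of colour $a$ is found in $I'$.

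Assume $\tau(I)\subseteq C$. If all rounds end, every colour of $C$ is dense in $I$ and $\operatorname{Inf}(x)=C$, so every $I_t$ works. If round $(a,I')$ never ends, then $\tau(I')\subseteq C\setminus\{a\}$ and the letter $a$ opening the round never recurs. So every bound lies in the output of the recursive call, and induction applies. ∎

**Proposition 12.** $\mathsf{iART}_{\mathbb Q,S}\equiv\mathsf E_{P(S)}$ and $\mathsf{pART}_{\mathbb Q,S}\equiv\mathsf F_{P(S)}$.

*Proof. From colourings to sequences.* Start with any pair $u<v$. If the class of $c(u,v)$ is not regular, then by (S1) one half of $[u,v]$ has a strictly higher class. Passing to such halves, we reach a pair $u<v$ with $c(u,v)$ in a regular class $J$.

On $I=(u,v)$ put $\tau(z)=\langle c(u,z),c(z,v)\rangle$ if both arguments lie in $J$, and let $\tau(z)$ be a fixed element of $A_J$ otherwise. Copy the output of Lemma 11 for $A_J,I,\tau$. Meanwhile search $[u,v]$ for a pair whose colour is outside $J$. If one is found, its class is strictly above $J$, and we restart from that pair.

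This produces a legal sequence $x$, with finitely many restarts. In the last run all colours on $[u,v]$ lie in $J$, so $c(z,z')=[\tau(z),\tau(z')]$ on $I$ by Lemma 9. Letters from earlier runs do not recur. Hence a bound for $x$ identifies the last run and yields a $\tau$-shuffle with colour set $\operatorname{Inf}(x)$.

By Lemma 10 this interval is densely homogeneous. Given $\operatorname{Inf}(x)$, we can also output its partition into the fibres of $\tau$. Their colours are $[a,a]$ for $a\in\operatorname{Inf}(x)$.

*From sequences to colourings.* Identify ℚ with the dyadic rationals in $(0,1)$ by a computable order isomorphism. A *cell of level $t$* is a closed interval $[k2^{-t},(k+1)2^{-t}]\subseteq[0,1]$. Given a legal $x$, put
$$\tau(z)=x(t)\quad\text{when $z$ is the midpoint of a cell of level $t$.}\tag{3}$$

We give each cell of level $t$ a label $(s,a,a',s')$, where $s,s'\in S^1$ and $a,a'$ have the phase of $x(t)$. The *value* of the label is $s[a,a']s'$. Label $[0,1]$ by $(1,x(0),x(0),1)$. The two halves of a level-$t$ cell labelled $(s,a,a',s')$ provisionally receive
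$$(s,a,x(t),1)\qquad\text{and}\qquad(1,x(t),a',s').$$
By (1), their values multiply to the value of the parent.

If $x(t+1)$ has the phase of $x(t)$, keep these labels. Otherwise both values are strictly $\mathcal J$-below $[x(t+1),x(t+1)]$. We can therefore replace each label by one with the same value whose two middle entries are $x(t+1)$.

Let $c(z,z')$ be the product of the values of the cells between $z$ and $z'$, at any sufficiently high level. This colouring is well defined, additive and computable from $x$.

Let the final phase $J$ of $x$ begin at $t_0$. No relabelling occurs after level $t_0$. So by (1), $c(z,z')=[\tau(z),\tau(z')]$ in the interior of each cell of level $t_0$. If $t_0>0$, every cell of level $t_0$ has value strictly below $J$.

Given a densely homogeneous interval $I$, find a cell $Z\subseteq I$ and let $b$ be its level. Some pair in $I$ has colour in $J$. If $t_0>0$, Lemma 10(a) shows that $I$ contains no cell of level $t_0$. Hence $b\ge t_0$.

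By Lemma 10(b), the interior of $Z$ is a $\tau$-shuffle. Its colours are exactly the letters $x(t)$ with $t\ge b$. A letter outside $\operatorname{Inf}(x)$ colours only finitely many points, so $b$ is a bound. If the partition is also given, evaluating $\tau$ at one point of each part in the interior of $Z$ gives $\operatorname{Inf}(x)$. ∎

**Proof of Theorem 3(1–3).** Combine Propositions 7, 8 and 12 with
$$\mathsf{iART}_{\mathbb Q,S}\le\mathsf{ART}_{\mathbb Q,S}\le\mathsf{pART}_{\mathbb Q,S}.$$
If all subgroups are trivial, then $[a,a]=a$. In that case the colours of the parts already give $\operatorname{Inf}(x)$ in the last step above.

To realise $\omega^{e_1}+\dots+\omega^{e_k}$, take the disjoint union of cyclic groups $G_j$ of order $e_j+1$. Define the product of elements from different groups to be the one from the group with larger index. This is a commutative semigroup with $\mathcal J$-classes $G_1>\dots>G_k$. ∎

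For example, $\mathbb Z/2$ with a new identity adjoined has ordinal $1+\omega=\omega$, so its interval problem has degree $\mathsf T$. With a zero adjoined instead, the ordinal is $\omega+1$ and the problem is strictly harder.

**Proof of Theorem 1 over ℚ.** Lemma 11 and the colouring (3) give
$$\mathsf{Shuffle}_n\equiv\mathsf F_n,\qquad\mathsf{iShuffle}_n\equiv\mathsf E_n,\qquad\mathsf{cShuffle}_n\equiv\mathsf{Inf}_n.$$
As in [PPS], each shuffle problem reduces to the corresponding version of $\mathsf{ART}_{\mathbb Q,n}$: use the product $ab=a$ and the colouring $c(z,z')=\tau(z)$. Conversely, the sequence built in Proposition 12 uses at most $|S|$ letters. So the three versions of $\mathsf{ART}_{\mathbb Q,n}$ reduce to $\mathsf F_n$, $\mathsf E_n$ and $\mathsf{Inf}_n$. The same argument works if the colour output is understood as all of $c([I]^2)$, since this set is $\{[a,a']:a,a'\in\operatorname{Inf}(x)\}$.

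*The problems $(\eta)_n$.* Clearly $\mathsf i(\eta)_n\le(\eta)_n\le\mathsf{iShuffle}_n$. We show $\mathsf E_n\le\mathsf i(\eta)_n$ for $n\ge2$.

Enumerate ℚ without repetitions as $q_0,q_1,\dots$. Given $x\in n^{\mathbb N}$ and $1\le j<n$, let $m_j(s)$ be the least $m$ such that $x(m),\dots,x(s)$ contain at most $n-j$ distinct letters. Put $k_j(s)=m_j(s)+j$. These numbers are nondecreasing in $s$ and strictly increasing in $j$.

To colour $q_s$, start with the list of all $n$ colours. For $j=1,\dots,n-1$, delete from the remaining list the entry with index
$$\lfloor n^{k_j(s)}q_s\rfloor\bmod(n-j+1).$$
The surviving colour is the colour of $q_s$. Given an interval $I$ in which some colour is dense, return any $b\in\mathbb N$ such that $2n^{1-b}$ is at most the length of $I$.

If all letters recur, $b$ is a bound. Otherwise let $|\operatorname{Inf}(x)|=n-j$ with $j\geq1$. Then $k_1(s),\dots,k_j(s)$ reach limits $k_1<\dots<k_j$, and $k_j$ is a bound for $x$.

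Consider a grid interval $(in^{1-k_j},(i+1)n^{1-k_j})$, ignoring the finitely many points coloured before the limits are reached. The first $j-1$ deletions are constant on it. Each remaining colour is deleted at step $j$ throughout one of its $n$ equal subintervals. So no colour is dense in it. Hence $I$ has length less than $2n^{1-k_j}$, and $b>k_j$.

*The problem $\mathsf{ORT}_{\mathbb Q,n}$.* Start with any pair, and pass to an enclosed pair whenever one of strictly smaller colour is found. This happens at most $n-1$ times, and $\mathsf{LPO}^{n-1}$ tells us how often. The last pair spans a homogeneous interval.

Conversely, given $n-1$ binary sequences, colour $(z,z')$ by the number of them with no 1 at any position $t\le1/(z'-z)$. This colouring is monotone. On a homogeneous interval its value is the number of identically zero sequences. We then wait for all the others to show a 1. ∎

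## 5. The natural numbers

Let $\Delta_n$ be the chain $1<\dots<n$ in which phase $j$ has weight $j$. Then $\rho(\Delta_n)=\omega^{n-1}+\dots+\omega+1$.

### 5.1 Lower bounds

For $y\in n^{\mathbb N}$, the colouring $c(s,t)=\max\{y(i):s\le i<t\}$ is right-ordered, and additive for the semigroup $(n,\max)$. Suppose $s<t$ lie in an infinite homogeneous set. Its colour is $\limsup y$. This value is attained by $y$ in $[s,t)$ and is never exceeded from $s$ on. In particular, we obtain the lower bounds in Theorem 1(4).

Let $x$ be legal for $\Delta_n$. Define $y(i)$ to be the number of distinct letters strictly between position $i$ and the previous occurrence of $x(i)$. If there is no previous occurrence, put $y(i)=j-1$, where $j$ is the phase of $x(i)$. During phase $j$ we always have $y(i)\le j-1$.

Let $k=|\operatorname{Inf}(x)|$ and let $j$ be the final phase. For each $i$, let $i^+$ be least such that all letters of $\operatorname{Inf}(x)$ occur in $(i,i^+]$. The letter $x(i^+)$ does not occur in $(i,i^+)$, but the other $k-1$ recurring letters do. Thus $y(i^+)\ge k-1$. Since eventually $y\le k-1$, we get $\limsup y=k-1$.

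We claim that the point $t$ above is a bound for $x$.

- Suppose $k<j$. If $x(i)\notin\operatorname{Inf}(x)$, then $y(i^+)\ge k$, whether or not $x(i^+)$ has occurred before. So no such $i$ is at least $s$.
- Suppose $k=j$. Then $y$ takes the value $j-1$ before $t$. So $t$ lies in the final phase, all of whose letters recur.

This gives the lower bounds in Theorem 1(5). A homogeneous set also reveals $k$, and $\operatorname{Inf}(x)$ consists of the first $k$ distinct letters from position $t$ on. Restricting to sequences of constant phase $n$, we reduce $\mathsf F_n$ to $\mathsf{ORT}_{\mathbb N,n}$ and to $\mathsf{ART}_{\mathbb N,(n,\max)}$.

For the lower bound in Theorem 3(4), it remains to embed $(h,\max)$ in $S$. Suppose $e$ and $f=ses'$ are idempotents, with $s,s'\in S^1$. Then $e'=es'fse$ is idempotent, $ee'=e'e=e'$, and $se's'=f$. In particular $e'$ is $\mathcal J$-equivalent to $f$. Applying this down a chain of $h$ regular classes gives the embedding.

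### 5.2 Upper bounds for right-ordered colourings

Passing to a linear extension, assume the colours are $0<\dots<n-1$. Put $\ell(z)=\lim_t c(z,t)$ and $p=\limsup_z\ell(z)$.

For $1\le j<n$, the $\Pi^0_1$ set $\{u:c(z,t)<j\text{ for all }t>z\ge u\}$ is nonempty iff $p<j$. So $\mathsf{Limsup}_n$ computes $p$, by Lemma 4. Also $\mathsf{sT}^{n-1}$ computes $p$ and a point $u$ from which all colours are at most $p$. Search for
$$u\le z_0<t_0\le z_1<t_1\le\cdots\qquad\text{with }c(z_i,t_i)=p.$$
Then $\{z_i\}$ is homogeneous with colour $p$. This proves the upper bounds for $\mathsf{ORT}_{\mathbb N,n}$ and $\mathsf{cORT}_{\mathbb N,n}$.

**Lemma 13.** $\mathsf{iORT}_{\mathbb N,n}\le\mathsf E_{\Delta_n}$.

*Proof.* Call $z<z'$ a *$k$-pair* if $c(z,z')=\ell(z)=\ell(z')=k$. There are $p$-pairs arbitrarily far out. Each extends to an infinite homogeneous set, by adding sufficiently distant points of limit $p$. So it suffices to bound a $p$-pair.

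At time $t$ we inspect the colours on points at most $t$. Call $z<z'<t$ a *$k$-candidate* at time $t$ if $c(z,z')=c(z,t)=c(z',t)=k$. Let $\mu_k(t)$ be the first $k$-candidate in a fixed enumeration of pairs, or "none". If a $k$-pair exists, $\mu_k$ stabilises on one. Every $(n-1)$-candidate is an $(n-1)$-pair.

Take the alphabet of phase $j$ to be a copy of $\{*,0,\dots,j-2\}$. To *monitor in phase $j$*, first write this whole alphabet. Then, at each time, write $*$ and every $k\le j-2$ for which $\mu_k$ has just changed.

If this continues forever and $p\le j-2$, the letter $p$ is written at least once but only finitely often. So for any bound $b$, position $b$ is written during this monitoring, at a time when $\mu_p$ has stabilised. That time bounds a $p$-pair.

We now induct on $n$, the case $n=1$ being trivial. There are up to three stages.

1. Run the reduction for $n-1$ on $\min(c,n-2)$, until a pair $w<w'$ of colour $n-1$ appears.
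2. Monitor in phase $n-1$, until a pair $z<z'$ with $z\ge w'$ appears that has colour $n-1$ or is an $(n-2)$-candidate.
3. Monitor in phase $n$ forever. At the first time in this stage when an $(n-1)$-candidate exists, write the whole alphabet once more.

The output is legal. Given a bound $b$, use the reduction for $n-1$ if position $b$ was written in stage 1. Otherwise return the time at which it was written.

If stage 1 never ends, this is correct by induction. If stage 2 is reached and never ends, then $p\le n-3$ and the monitoring argument applies. If stage 3 is reached, every bound lies in it, and the monitoring argument applies unless $p=n-1$.

Suppose then that $p=n-1$. If $z$ or $z'$ has limit $n-1$, that point forms a $p$-pair with $w$, and every time in stage 3 bounds this pair. Otherwise $(z,z')$ is an $(n-2)$-pair, so the letter $n-2$ is written finitely often. Position $b$ is therefore written no earlier than the time of the extra copy of the alphabet, when a $p$-pair has appeared. ∎

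### 5.3 Upper bounds for additive colourings

Fix an additive $c:[\mathbb N]^2\to S$. By Ramsey's theorem it has an infinite homogeneous set $Z$. The colour of $Z$ is idempotent; call its class $J_\infty$.

For a regular class $J$, call $u$ a *$J$-base* if $c(u,t)\ge_{\mathcal J}J$ for all $t>u$. This is a $\Pi^0_1$ condition. The point $\min Z$ is a $J_\infty$-base. For each $z$, we have $c(z,t)\le_{\mathcal J}J_\infty$ for all large $t$. Consequently:

- a $J$-base exists iff $J\le J_\infty$;
- if $u$ is a $J_\infty$-base and $z\ge u$, then $c(z,t)\in J_\infty$ for all large $t$.

Given $J$, $u$ and $a\in A_J$, call $z<z'$ an *$a$-link* if $\tau_{J,u}(z)=\tau_{J,u}(z')=a$ and $c(z,z')\in J$. This is a $\Sigma^0_1$ condition. By Lemma 9, an $a$-link has the idempotent colour $[a,a]$.

If $u$ is a $J_\infty$-base, then $\tau_{J_\infty,u}$ is defined at all but finitely many points, so it takes some value $a$ infinitely often. For any such $a$, there is an $a$-link. Every $a$-link $z_0<z_1$ can be effectively extended to an infinite sequence of consecutive $a$-links, and this sequence is homogeneous. Let $u_\infty$ be the least $J_\infty$-base.

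**Bounds in terms of $|S|$.** List $\bigcup_JA_J$ as $a_1,\dots,a_k$, with strictly lower classes coming earlier. Then $k\le|S|$. With $J$ the class of $a_i$, let $\psi_i(u)$ be the $\Sigma^0_2$ statement

> $u$ is the least $J$-base, and $\tau_{J,u}$ takes each value $a_j$ with $j<i$ only finitely often.

Let $i^*$ be least such that $\tau_{J_\infty,u_\infty}$ takes $a_{i^*}$ infinitely often. Then $\psi_{i^*}(u)$ holds exactly for $u=u_\infty$. For $i>i^*$, either the class of $a_i$ has no base, or it is $J_\infty$ and the second clause fails at $u_\infty$. So $i^*$ is the largest $i$ with $\exists u\,\psi_i(u)$. If $i^*=1$, then $J_\infty$ is the least class and $u_\infty=0$.

Applying $\mathsf{sT}$ for $2\le i\le k$ therefore gives $i^*$ and $u_\infty$, and hence a homogeneous set. Lemma 4, applied to $v=k-i^*$, shows that $\mathsf{Limsup}_k$ computes its colour. This completes Theorem 1(1) and 1(4).

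**The bound in terms of $h$.** The *height* of a regular class is the largest size of a chain in $P(S)$ with that class on top. For $2\le j\le h$, ask $\mathsf{sT}$ for a class of height $j$ together with its least base. The largest $j$ with a positive answer gives $J_\infty$ and $u_\infty$. If there is none, $J_\infty$ is the least class and $u_\infty=0$.

In parallel, build a sequence over $A_J$ for each regular $J$. At time $t$, let $u$ be the least number not yet refuted as a $J$-base. Output $\tau_{J,u}(z)$ for the largest $z$ at which it is seen to be defined using points at most $t$. If there is no such $z$, output any letter of $A_J$.

For $J=J_\infty$, eventually $u=u_\infty$, and $z$ tends to infinity. So every recurring letter of this sequence is taken infinitely often by $\tau_{J_\infty,u_\infty}$. One use of $\mathsf{RT}^1_r$ on the product of the sequences supplies such a letter. This completes Theorem 3(4).

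**The $\mathsf i$-version.** For $1\le j\le h$, apply $\mathsf T$ to the $\Pi^0_1$ set of triples $(J,u,m)$ such that:

- $J$ has height $j$ and $u$ is a $J$-base;
- for each $a\in A_J$ that has an $a$-link, some $a$-link is certified by the colours on points at most $m$.

Return the largest $m$ received. When $j$ is the height of $J_\infty$, the set is nonempty and all its triples have $J=J_\infty$. So the answer bounds a link that extends to an infinite homogeneous set. Thus $\mathsf{iART}_{\mathbb N,S}\le\mathsf T^h$.

Finally, let $|S|\le n$. If $h<n$, then $\mathsf T^h\le\mathsf E_n\le\mathsf E_{\Delta_n}$. If $h=n$, all $\mathcal J$-classes are singletons. Then $c$ is right-ordered for the reversed $\mathcal J$-order, and Lemma 13 applies. This proves Theorem 1(5) and completes the proofs of all three theorems. ∎
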